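\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\hx}{\hat x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cutoff and Gumbel fluctuations for the naming game\\ on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the naming game on the complete graph with $n$ agents, each speaking at rate one, started with no words. Simulations suggest that consensus takes time of order $n^{1/2}$, and Foxall proved that about $n/2$ words coexist until time $n^{1/2-o(1)}$. We show that $n/2+o(n)$ words coexist until order $\log n$ time before consensus. The consensus time is $(\theta/2+o(1))\,n/(\log n)^2$, where $\theta$ is the exponential tail rate of the limit of an explicit branching process, and it has Gumbel fluctuations of order $n/(\log n)^3$. The winning word is already determined at time $n^{1/100}$.
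\end{abstract}

\section{Introduction}
The naming game describes how a population with no central authority can come to share a convention. It originates with Steels \cite{steels}, and the minimal version studied here is due to Baronchelli et al.\ \cite{sharp}. There are $n$ agents, each with a vocabulary that is initially empty. At rate one, each agent speaks to another agent chosen uniformly at random.
\begin{itemize}[noitemsep]
\item The speaker utters a uniformly chosen word of her vocabulary. If it is empty, she first invents a new word and stores it.
\item If the listener knows the word, the two \emph{agree}, and both keep only that word. If not, the listener stores it.
\end{itemize}
Let $V_t$ be the set of words known to someone at time $t$, and let $T_c$ be the first time at which all vocabularies consist of the same single word.

Simulations and scaling arguments \cite{sharp,depth} describe a short early phase in which about $n/2$ words are invented, a middle phase in which they coexist, and a late phase in which they disappear. They predict durations of order $n^{1/2}$ and $n^{1/4}$ for the last two. The closest rigorous work is by Foxall \cite{foxall}. He proved that with probability tending to one, $|V_t|=n/2+o(n)$ for $(\frac12+\epsilon)\log n\le t\le n^{1/2-\epsilon}$. He also showed that consensus takes $O(\log n)$ time when only two words remain. The end of the middle phase and the bulk of the late phase were left open.

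Here we follow the process through all of these phases and find the limit law of $T_c$. Neither predicted exponent is correct asymptotically: the middle phase lasts for a time of order $n/(\log n)^2$, and the collapse takes a time of order $\log n$. The difference is hard to see numerically, since $n/(\log n)^2<3n^{1/2}$ at $n=10^5$.

\section{Construction and Main Results}
Agents and words are labelled by $\{1,\dots,n\}$, word $w$ being the one that agent $w$ would invent. We let each ordered pair $(v',v)$, including $v'=v$, ring at rate $1/n$. When it rings, $v'$ selects a word and $v$ \emph{hears} it. If $v'\ne v$ the rules are applied. If $v'=v$ the event is \emph{idle} and nothing changes. This slows the game by the factor $1-1/n$, which affects none of our statements.

We regard the vocabulary $W(v)$ as a list in order of arrival, and call its entries \emph{slots}. Its \emph{size} is $k_v$. An agreement \emph{resets} both participants. Let $\sigma_v$ be the time of the last reset of $v$ (zero if there was none), and let $a_v=t-\sigma_v$ be its \emph{age}. As in \cite{foxall}, let $\C_w=\{v:w\in W(v)\}$ be the cluster of $w$, and put
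\[
S_w=|\C_w|,\qquad R_w=\1(k_w=0)+\sum_{v\in\C_w}\frac1{k_v},\qquad s_w=\frac{S_w}n,\qquad p_w=\frac{R_w}n .
\]
Each agent hears $w$ at rate $p_w$, and agreements on $w$ occur at rate at most $R_ws_w$. A nonempty agent $v$ is reset at rate
\[
\rho_v=\sum_{u\in W(v)}(p_u+s_u/k_v)-2/n .
\]
We write $\pi_t(g)=n^{-1}\sum_vg(k_v)$, $\bar k=\pi_t(k)$ and $\kappa=\pi_t(1/k)$.

Our first result extends Theorem 1 of \cite{foxall} to the whole life of the process. ``Whp'' means with probability tending to one.

\begin{theorem}\label{thm:words}
There is a constant $C$ such that, for every sequence $a_n\to\infty$,
\[
\sup_{a_n\le t\le T_c-C\log n}\Big|\frac{|V_t|}n-\frac12\Big|\to0\quad\text{in probability.}
\]
On the other hand, whp $|V_t|\le n^{9/10}$ for all $t\ge T_c-\frac1{10}\log n$.
\end{theorem}

To locate $T_c$ we need a branching process. Let $\nu_t$ be the law at time $t$ of the chain started at $0$ that jumps $0\to1$ at rate $2$, and $k\to k+1$ at rate $1$ for $k\ge1$. A particle of size $k\ge1$ grows by one at rate $1$ and gives birth at rate $1/k$. A child born at time $t$ has size $1$ plus an independent sample from $\nu_t$. We start from a \emph{root} of size $0$. At rate $1$ the root is removed, and at rate $1$ it takes size $1$ and gives birth at the same moment. Let $Z_t$ be the number of particles of positive size.

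\begin{proposition}\label{prop:tail}
The limit $X=\lim_{t\to\infty}Z_t/t$ exists a.s., and $\P(X>0)=1/2$. There are $\theta,c_0\in(0,\infty)$ such that $\P(X>x)\sim c_0e^{-\theta x}$ as $x\to\infty$.
\end{proposition}

Let $b=\E X^2$, let $m>0$ solve $2m\int_0^\infty e^{-x^2/2-mx}dx=1$, and let $\gamma_E$ be Euler's constant. Set
\[
c_1=\gamma_E+\int_0^\infty(x+m)e^{-x^2/2-mx}\log x\,dx,\qquad \beta=\log\frac{c_0}b-\frac{\theta b}2+2c_1-2 .
\]

\begin{theorem}\label{thm:time}
For every real $x$,
\[
\lim_{n\to\infty}\P\Big(\frac{\theta n}{2T_c\log n}-\log n-\beta\le x\Big)=\exp(-e^{-x}).
\]
In particular $T_c(\log n)^2/n\to\theta/2$ in probability. Whp the final word is the one with the largest cluster at time $n^{1/100}$.
\end{theorem}

The constant $\theta$ is the blow-up threshold of the differential equations \eqref{eq:ode} below. We do not have a closed form for it.

The picture behind the proof is the following. In the early phase the rates $R_w$ settle at nearly independent copies of $X$, the largest of which is about $\theta^{-1}\log n$. After time $n^{1/2}$ the vocabularies are in equilibrium, with sizes of order $n^{1/2}$. An agreement then puts a word into two first slots, from each of which it is spoken about $\frac12\log n$ times. This gives a weak selection,
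\[
R_w'\approx\frac{2\log n}n\,R_w(R_w-b).
\]
The largest rate blows up first, while almost all the others have barely moved.

The use of clusters and of a branching approximation comes from \cite{foxall}. We also use three classical devices: reproductive values for age-structured populations, the dyadic decomposition of Rademacher and Menshov, and the resampling of one coordinate, as in the Efron--Stein inequality.

Section \ref{sec:est} collects sample path estimates. Section \ref{sec:early} treats the early phase, and Section \ref{sec:mid} justifies the differential equation above. Section \ref{sec:late} treats the takeover and completes both proofs. The branching process is analysed in the Appendix.

\section{Sample path estimation}\label{sec:est}
We use the parameters
\begin{gather*}
L=n^{1/2},\quad \ell=(\log n)^{3/5},\quad \tau=\ell L,\quad \lambda=\log\log n,\\
t_e=n^{1/100},\quad \ep=n^{-1/25000},\quad \delta=\ep^{40},\quad K=1/\delta .
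\end{gather*}
A \emph{window} is a time interval of length at most $3\tau$. We write $\mu(Y)$ for the drift of a process $Y$, $(\F_t)$ for the natural filtration, and $\nabla g(k)=g(k+1)-g(k)$. The constants $c,C>0$ may change from line to line.

An event holds \emph{with overwhelming probability} (wop) if it fails with probability $O(n^{-D})$ for every $D$. We write $Y\prec Y'$ or $Y=\tO(Y')$ if wop $|Y|\le Y'\log^Cn$. Such bounds survive polynomially many unions. They therefore hold simultaneously for all agents, words, dyadic levels of a random bound, and parameters in a polynomial grid. They also hold at all times up to $n$, since a grid of mesh $n^{-D}$ sees every state with probability $1-O(n^{3-D})$. If an event holds wop, then wop its conditional failure probability given $\F_t$ is superpolynomially small. We use these facts without comment.

\begin{lemma}[Freedman's inequality {\cite[Corollary 1.3]{tropp}}]\label{lem:F}
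Let $M$ be a $d_1\times d_2$ matrix martingale with $M_0=0$ and jumps of operator norm at most $c$. The probability that at some time $\|M\|\ge x$, while the predictable row and column quadratic variations both have norm at most $V$, is at most $(d_1+d_2)\exp(-x^2/(2V+cx))$.
\end{lemma}

The reference is in discrete time. Our jump rates are bounded, so the continuous version follows by discretizing. In particular, a counting process with compensator at most $V$ is wop at most $2V+\log^2n$. If $V\le n^{-c}$ it is wop at most $\lambda$, since it reaches $j$ with probability at most $V^j/j!$. Also, the increase of a compensator between consecutive jumps is $\prec1$.

Each agent hears words at the times of a rate one Poisson process. So wop no vocabulary is empty after time $\log^2n$, each agent has $\prec1$ idle events per window, and, while ages are at most $\tau$,
\begin{equation}\label{eq:pois}
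k_v-a_v\prec k_v^{1/2},\qquad \frac1{k_v}\le\frac{C\log^2n}{1+a_v}.
\end{equation}

\begin{lemma}\label{lem:lin}
If $dY=-\alpha_tY\,dt+B_t\,dt+dM$ with $\alpha\ge0$ and $M_0=0$, then pathwise
\[
|Y_t|\le e^{-\int_0^t\alpha}|Y_0|+\int_0^te^{-\int_r^t\alpha}|B_r|\,dr+2\sup_{r\le t}|M_r| .
\]
\end{lemma}
\begin{proof}
Solve the equation and integrate the last term by parts, using that $e^{-\int_r^t\alpha}$ is monotone in $r$.
\end{proof}

\section{Early phase}\label{sec:early}
Let $f_k(t,z)$ be the moment generating function of $\lim_rZ_r/r$ when the branching process starts from one particle of size $k$ at time $t$. Let $\bar f=\sum_k\nu_t(k)f_{k+1}$ be the corresponding function for a newborn. With $N$ a rate one Poisson process and $z_n=\theta-1/\log n$, put
\[
F_j(t,k)=\E\exp\Big(j\int_t^\infty\frac{\bar f(r,z_n)-1}{k+N_{r-t}}\,dr\Big).
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:bp}
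For fixed $j\ge1$, both $F_j(t,k)$ and $f_0(t,z_n)$ lie in $[1,\log^Cn]$. Moreover $F_1(t,k)\le f_k(t,z_n)$ and $\log F_j(t,k)\ge cj/(t+k)$. For $k\le t_e+t_e^{2/3}$ we have $\log F_j(t_e,k)\ge jz_n(1-Ct_e^{-1/3})/t_e$. Finally, wop $|Z_{t_e}/t_e-X|\le n^{-1/500}(1+X)$.
\end{lemma}

\begin{proposition}\label{prop:early}
Let $Y_w=S_w(t_e)/t_e$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Wop, $R_w\le\log^5n$ and $S_w\prec t_e$ for all $w$ and $t\le t_e$.
\item The points $\theta Y_w-\log(c_0n)$ converge to a Poisson process of intensity $e^{-x}dx$ on $(-\infty,\infty]$.
\item The empirical law of the $Y_w$ converges in probability to the law of $X$, and $n^{-1}\sum_wY_w^2\to b$. Whp $\sum_we^{(\theta-2/\log n)Y_w}\le n\log^Cn$.
\end{enumerate}
\end{proposition}
\begin{proof}
Stop the game when some $S_w$ exceeds $t_e^2$, some size exceeds $2t_e$, or $\|\pi_t-\nu_t\|_1>n^{-1/3}$. Until then $\rho_v=O(t_e^3/n)$, so $\pi_t$ solves the forward equation for $\nu_t$ up to a drift error $O(t_e^3/n)$ and a martingale. Each of the $2t_e$ coordinates of the martingale is $\tO((t_e/n)^{1/2})$. Integrating by parts gives $\|\pi_t-\nu_t\|_1\prec t_e^3n^{-1/2}$. So wop only the first condition can stop the game before $t_e$.

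Tag $j$ fixed words. Call an agent tagged if it knows a tagged word, or if it is a root, that is, the still empty inventor of one. The sizes of the tagged agents evolve as $j$ independent branching processes, apart from four kinds of anomaly:
\begin{itemize}[noitemsep]
\item a tagged agent is reset;
\item a tagged agent hears a tagged word;
\item a tagged agent has an idle event;
\item the size of a new holder is drawn using $\pi_t$ instead of $\nu_t$.
\end{itemize}
The jump rates of the two systems thus differ by $O(t_e^5/n+t_e^2n^{-1/3})\le n^{-3/10}$ in total variation. Couple them until the first anomaly.

Let $\Pi_t$ be the product of $f_0(t,z_n)$ over roots, and of $F_i(t,k_v)$ over agents $v$ knowing $i\ge1$ tagged words. We have
\[
-\partial_tF_i=\nabla F_i+iF_i(\bar f-1)/k,\qquad \sum_k\nu_t(k)F_1(t,k+1)\le\bar f .
\]
So ordinary transitions give $\Pi$ a nonpositive drift. An anomaly changes at most two factors, each in $[1,\log^Cn]$. Hence $\mu(\Pi)\le n^{-1/4}\Pi$, and
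\begin{equation}\label{eq:Pi}
\E\,\Pi_{t_e}\le\log^Cn,\qquad \E[\Pi_{t_e};\text{ the coupling fails}]\le n^{-0.23}.
\end{equation}
The same bounds hold for the branching processes.

Take $j=1$. The maximal inequality gives $\sup_t\log\Pi_t\le\log^2n$ wop. By Lemma \ref{lem:bp}, $S_w(t)\le C(t+\log^2n)\log^2n$, so wop the game is not stopped. Agents that were never reset therefore contribute $O(\log^4n)$ to $R_w$. Only $O(t_e^4)$ agents are reset by time $t_e$, and wop at most $\log^2n$ of them hold $w$ at any time after a reset. This proves (a).

Wop all sizes at time $t_e$ are at most $t_e+t_e^{2/3}$, and then $\log\Pi_{t_e}\ge(\theta-2/\log n)\sum Y_w$, summed over tagged words. By \eqref{eq:Pi}, the probability that the coupling fails and that, in one of the two systems, all $j$ values exceed $\theta^{-1}\log n-C$ is $O(n^{-j-1/5})$. With Proposition \ref{prop:tail} and Lemma \ref{lem:bp}, this gives convergence of all factorial moment measures in (b). The coupling for $j\le2$ gives the law of large numbers in (c). The rest of (c) follows from \eqref{eq:Pi}, which also supplies uniform integrability.
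\end{proof}

\section{Middle phase}\label{sec:mid}
Fix a word $A$ and call the other words \emph{minor}. Bounds that hold wop hold for all choices of $A$, and in the end $A$ will maximize $Y_w$. Norms and inner products of vectors indexed by words are Euclidean, and are \emph{taken over minor words only}. Put
\[
q_t=\|p(t)\|^2,\qquad x_w=1+\sup_{r\le t}R_w(r),\qquad P_t(g)=\frac1n\sum_v\frac{g(k_v)}{k_v}\1_{W(v)} .
\]
Thus $p=P_t(1)$ and $s=P_t(k)$. Write $\rho_v=\rho_v^\circ+\rho_v^A$ for the rates of resets on minor words and on $A$. Let $\G$ be the class of functions with $|g(k)|\le1$ and $|\nabla g(k)|\le1/k$.

Let $T$ be the first time that one of the following conditions fails.
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item $R_u\le\log^{10}n$ for all minor $u$.
\item $s_A\le20/\log n$.
\item All ages are at most $\tau$.
\item $\kappa\le\delta^2$, if $t\ge t_e/2$.
\item $b/4\le nq_t\le4b$, if $t\ge t_e$.
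\end{enumerate}
By Proposition \ref{prop:early}, $T\ge t_e$ wop. \emph{Throughout this section, times are at most $T$.} Then $k_v\le2\tau$, $S_u\le2\tau R_u\prec L$ for minor $u$, and $\rho_v^\circ\prec1/L$. There are $\prec n$ resets per window. Indeed, $A$ is acquired at rate at least $R_A/2$ and is lost only in minor agreements, so $\int R_A\prec n$ over a window.

Call $t$ \emph{slow} if $t\ge L/(2\ep)$ and $x_A\le L$. Let $\delta_t=n^{-1/4}$ for slow $t$, and $\delta_t=\delta$ otherwise. Our arguments look back from $t$ by a time $\tO(L)$, and the estimates for slow times hold equally over that range.

\subsection{Averaging}
\begin{lemma}\label{lem:kappa}
Wop, (R4) is not the first condition to fail, and $\kappa\prec\delta_t^2$ for $t\ge t_e$.
\end{lemma}
\begin{proof}
For $r\in[t-H,t]$ consider $\sum_v(k_v+(t-r)/3)^{-1}$. Growth of the sizes outweighs the time derivative. A reset adds at most $(1+(t-r)/3)^{-1}$, and the quadratic variation is $O(n)$. Hence
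\begin{equation}\label{eq:kappa}
\kappa(t)\le\frac3H+3\log(1+H/3)\sup_{[t-H,t]}\Big(2\max_{u\ne A}s_u+2p_As_A\Big)+\tO(1/L).
\end{equation}
Take $H=n^{1/250}$ and use $p_A\le\kappa$ and (R2). This gives $\kappa(t)\le4/H+0.48\sup_{[t-H,t]}\kappa\le\delta^2/2$. At slow times $p_As_A\prec1/L$, and we take $H=L$.
\end{proof}

The proof of \eqref{eq:kappa} does not use $t\le T$. It also bounds the contribution to $\kappa$ of agents outside $\C_A$, and then the term $p_As_A$ is absent.

Let $\Q_t$ be the probability measure on $[0,t]$ with density proportional to $\sum_vk_v^{-1}\1_{[\sigma_v,t]}$. By \eqref{eq:pois} the normalizing constant is $n(1+\tO(\kappa^{1/2}))$. The density at $r$ is nondecreasing in $r$, and is $\prec\min(\kappa,1/(t-r))$. We write $\Q_ty=\int y\,d\Q_t$.

\begin{lemma}\label{lem:avg}
There is $C_0$ such that wop the following holds for every function $y$ with values in a normed space. Let $t_e\le t'\le t\le t'+\tau$, and suppose that $\|y(r)-\Q_ry\|\le\Delta$ for $t_e\vee(t-L\log^{C_0}n)\le r\le t$. Then
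\[
\|y(t)-y(t')\|\prec\Delta+L^{-1}\sup_{r\le t}\|y(r)\| .
\]
For $t=t_e$ the same bound holds for $y(t_e)-t_e^{-1}\int_0^{t_e}y$.
\end{lemma}
\begin{proof}
Run the Markov chain with kernel $\Q$ backwards in time. Each step changes the mean of $y$ by at most $\Delta$. Let $L'=L/\log^{12}n$. In any period of length $L'$ there are $o(n)$ minor agreements, so by (R2) half of the agents have age at least $r\wedge L'$ at time $r$. Hence a step from $r$ has length at least $(r\wedge L')/2$ with probability at least $1/10$. For $r\ge L'$, its density on $[r-L',r]$ is at least $1/(5\tau)$.

If $t\le t_e+L\log^{C_0}n$, the chain falls below $t_e$ in $\tO(1)$ expected steps. It then lands uniformly in $[0,t_e]$, unless it has used one of the $\tO(t_e^2)$ agents with $0<\sigma_v<t_e$. So $y(t)$ and $y(t')$ are both within the stated error of the mean of $y$ on $[0,t_e]$.

Otherwise, start the chain anywhere in $(r,r+2\tau]$. Its overshoot below $r$ has a nonincreasing density on $[0,\tau]$, so it lands in $[r-L'/2,r]$ with probability at least $L'/(2\tau)$. After one more step, the laws from all starting points share a part of mass at least $\log^{-C}n$, on $[r-L',r-L'/2]$. So the oscillation of $y$ on $[r,r+2\tau]$ is at most $1-\log^{-C}n$ times its oscillation on $[r-2\tau,r]$, plus $\tO(\Delta)$. Now iterate.
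\end{proof}

Put $\xi_v=\1_{W(v)}-\int_{\sigma_v}^tp(r)\,dr$.

\begin{lemma}\label{lem:spec}
For $t\ge t_e$, the matrix with rows $k_v^{-1/2}\xi_v$, restricted to minor words, has operator norm $\prec1$.
\end{lemma}
\begin{proof}
For an interval $J$ with $|J|\ge1$, let $M(J)_{vu}$ be the number of times $v$ hears $u$ in $J$, minus $\int_Jp_u$. Its row and column variations are diagonal, with entries at most $|J|$ and $\int_JR_u\prec|J|$. Lemma \ref{lem:F} gives $\|M(J)\|\prec|J|^{1/2}$.

Consider the rows with $1+a_v\in[2^j,2^{j+1})$. Split each $(\sigma_v,t]$ into two end pieces of length at most one and dyadic intervals, at most two of each length. The intervals of length $2^i$ contribute two matrices. Each is obtained by stacking disjoint sets of rows of $O(2^{j-i})$ matrices $M(J)$, so has norm $\prec2^{(j-i)/2}2^{i/2}$. What remains comes from end pieces, first slots and idle events. It has absolute row sums $\prec1$ and column sums $\prec2^j$, so its norm is also $\prec2^{j/2}$. Sum over $i$ and $j$, using \eqref{eq:pois}.
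\end{proof}

\begin{lemma}\label{lem:L2}
Let $t_e\le t'\le t\le t'+\tau$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\|p(t)-p(t')\|\prec\delta_t/L$.
\item For $t\ge t_e+\tau$ and all weights $|g_v|\le1$, we have $\|n^{-1}\sum_vg_v(\1_{W(v)}/k_v-p(t))\|\prec\delta_t/L$.
\item $\rho_v^\circ=q_t(a_v+\bar k)+\phi_v$, where $\phi=\phi'+\phi''$, $\phi_v'\prec(\delta_t+k_v^{-1/2})/L$ and $\sum_vk_v(\phi_v'')^2\prec\delta_t^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:spec}, $\|n^{-1}\sum_vg_v\xi_v/k_v\|\prec(\kappa/n)^{1/2}\prec\delta_t/L$. Taking $g=1$ gives $\|p(t)-\Q_tp\|\prec\delta_t/L$. So (a) follows from Lemma \ref{lem:avg}, and (b) follows from (a) and \eqref{eq:pois}.

For (c) let $\bar p=p(t_e\vee(t-\tau))$. The same argument gives $s=\bar k\bar p+e$ with $\|e\|\prec\delta_t$. Up to $O(1/n)$,
\[
\rho_v^\circ=\int_{\sigma_v}^t\ip{p(r)}{p+s/k_v}\,dr+(1+\bar k/k_v)\ip{\xi_v}{\bar p}+\ip{\xi_v}{p-\bar p+e/k_v}.
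\]
The history before $t_e$ contributes $\tO(t_e/n)$ to the first two terms. Apart from that, the first term is $q_t(a_v+\bar k)+\tO((\delta_t+k_v^{-1/2})/L)$ by (a). Also $\ip{\xi_v}{\bar p}\prec k_v^{1/2}/n$ by Lemma \ref{lem:F}, because $\bar p$ is known before the words are heard. The last term is $\phi_v''$, and Lemma \ref{lem:spec} bounds it.
\end{proof}

By Cauchy--Schwarz, (c) implies
\begin{equation}\label{eq:phi}
\sum_v|\phi_v|\prec\delta_tL,\qquad \sum_vk_v^{1/2}|\phi_v|\prec\delta_tn^{3/4},\qquad \sum_vk_v|\phi_v|\prec\delta_tn,\qquad \sum_{v\in\C_w}|\phi_v|\prec\delta_tx_w .
\end{equation}

\subsection{Individual words}
Write $R_w=R_w^y+R_w^o$, separating the contributions of agents of age at most $K$ and greater than $K$. Put $\epsilon_w=\ep^5$ for minor $w$, and $\epsilon_A=\ep^5+x_A/L$.

\begin{lemma}\label{lem:word}
Let $t_e\le t'\le t\le t'+\tau$. If $w=A$, assume $x_A\le L$. Then wop:
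\begin{enumerate}[label=(\alph*),noitemsep]
\item $R_w^y\le\log^5n+\tO(x_w\epsilon_w)$. At slow times $\int_{t-\tau}^tR_w^y\prec x_w(K+x_w)$, and $R_w^y\le2\lambda$ if $x_w\le n^{1/10}$.
\item $R_w^o(t)-R_w^o(t')\prec x_w\epsilon_w$ and $R_w^o(t_e)-Y_w\prec x_w\epsilon_w$.
\item For $t\ge t_e+\tau$ and all $g\in\G$, $nP_t(g)_w=\pi_t(g)R_w^o+\tO(x_w\epsilon_w)+O(R_w^y\max_{k\le2K}|g(k)|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $\tO(nK\kappa)$ agents have age at most $K$. So $w$ is placed in such agents, by hearing or by agreement, at rate $\prec x_w(K\kappa+x_w/L)$. A placement at time $r$ contributes at most $C\log^2n/(1+t-r)$ to $R_w^y(t)$, and nothing after time $r+K$. Counting placements in dyadic ranges of $t-r$ gives (a), and also
\[
\int_JR_w^y\prec1+|J|x_w\epsilon_w .
\]
By the bound on the density of $\Q_t$, it follows that $\Q_t(R_w^y\1_{[t_e,t]})\prec x_w\epsilon_w$.

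The main claim is that, uniformly in $g\in\G$,
\begin{equation}\label{eq:cohort}
\sum_{v:\,a_v>K}\frac{g(k_v)}{k_v}\,\xi_{vw}\prec x_w\epsilon_w .
\end{equation}
Given this, apply Lemma \ref{lem:avg} to the function equal to $R_w$ before $t_e$ and to $R_w^o$ afterwards. Since $S_w(t_e)=\int_0^{t_e}R_w+\tO(t_e^{1/2})$, we obtain (b), and then (c).

To prove \eqref{eq:cohort}, let $\eta=\ep^{10}$ and split the agents into $\tO(1/\eta)$ cohorts with $a_v(t)\in(a,(1+\eta)a]$, $a\ge K$. On a cohort we may replace $g(k_v)/k_v$ by a constant of size $O(1/a)$, at total cost $\tO(\eta x_w)$.

Fix a cohort. Let $r_0=t-a+\eta^{1/2}a$, and for $r\ge r_0$ let $B_r$ be the set of agents with $\sigma_v(r)\in[t-(1+\eta)a,t-a)$. This set decreases with $r$. Let $B'$ be the set of agents that have a reset in that interval, or all agents if the interval contains $0$. The sizes $|B'|$ sum to $\tO(n)$ over cohorts. Let $\zeta_v(r)$ be the number of times $v$ hears $w$ in $(r_0,r]$, minus $\int_{r_0}^rp_w$. Then
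\[
|\zeta_v|\prec\1(v\in\C_w)+x_wa_v/n\ \ \text{on }B_r,\qquad \sum_{v\in B_{r_0}}\sup_r|\zeta_v|\prec1+ax_w|B'|/n .
\]
The difference between $\xi_{vw}(t)$ and $\zeta_v(t)$ comes from the period before $r_0$, and from first slots and idle events. The former contributes $\tO(1+\eta^{1/2}ax_w|B'|/n)$ to the sum over the cohort. The latter contribute $\tO(1/K+x_w^2/L)$ to \eqref{eq:cohort} in total. So it remains to bound $\Sigma(r)=\sum_{v\in B_r}\zeta_v$.

Let $w$ be minor, and put $a(r)=r-t+a$. For $v\in B_r$,
\[
\rho_v=\alpha_0(r)+\alpha_1(r)\1(v\in\C_A)+\phi_v+\tO\big(\eta a/n+\eta a/a(r)^2\big),
\]
where $\alpha_0=q_r(a(r)+\bar k)$ and $\alpha_1=p_A+s_A/a(r)$. (Before $t_e$, take $\alpha_0=\alpha_1=0$ and $\phi_v=\rho_v\prec t_e/n$.) The last term has time integral $\tO(\eta^{1/2})$. Let $\Sigma_0$ be the part of $\Sigma$ coming from agents outside $\C_A$. Up to errors,
\[
\mu(\Sigma_0)=-(\alpha_0+p_A)\Sigma_0,\qquad \mu(\Sigma)=-(\alpha_0+\alpha_1)\Sigma+\alpha_1\Sigma_0 .
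\]
By \eqref{eq:phi} the errors have integral $\prec\eta^{1/2}(1+ax_w|B'|/n)+a\delta x_w$. This also covers resets that coincide with a hearing of $w$. Each agent has cumulative hazard $\prec1$, so the martingale parts are $\prec(ax_w)^{1/2}$. Apply Lemma \ref{lem:lin} to $\Sigma_0$ and then to $\Sigma$, divide by $a$, and sum over cohorts. The result is $\prec x_w(\eta^{1/2}+\delta/\eta+K^{-1/2}/\eta)\prec x_w\ep^5$.

For $w=A$ use only $\Sigma$, with $\alpha_1=0$, and count $\rho_v^A$ as an error. The cohorts are disjoint at each time and $\sum_v\rho_v^A\le2R_As_A$. So this adds $\tO\big(\int(K+t-r)^{-1}x_A^2L^{-1}dr\big)=\tO(x_A^2/L)$.
\end{proof}

\begin{lemma}\label{lem:close}
Wop the following holds. Suppose $t_e\le t<T$, $\max_{u\ne A}R_u^o(t)\le2\log^3n$ and $nq_t\in[b/3,3b]$. Then only (R2) can be the first condition to fail before time $t+\tau/\ep^2$.
\end{lemma}
\begin{proof}
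Lemma \ref{lem:word}(a),(b) preserves (R1), Lemma \ref{lem:kappa} preserves (R4), and Lemma \ref{lem:L2}(a) preserves (R5). For (R3), consider a time $r$ and let $f=R^o(t_e\vee(r-\tau))$. Since $\sum_uR_u^y\prec\delta n$, (R5) gives $\ip f{p(r')}\ge c$ for $t_e\vee(r-\tau)\le r'\le r$. By Lemma \ref{lem:F}, $\ip f{\1_{W(v)}}\ge ca_v$ whenever $a_v\ge L$. Lemma \ref{lem:word}(b) then gives $\rho_v\ge ca_v/n$. So an agent survives from age $\tau/2$ to age $\tau$ with probability at most $e^{-c\ell^2}$, which is superpolynomially small.
\end{proof}

\subsection{Equilibrium of the vocabularies}
Selection has relative strength only about $1/L$ per window. We therefore need the environment to that accuracy.

\begin{lemma}\label{lem:fine}
For slow $t$, $t-\tau\le t'\le t$ and all $g\in\G$,
\[
q_t-q_{t'}\prec x_An^{-3/2},\qquad \sum_vg(k_v)\big(\rho_v-q_t(k_v+\bar k)\big)\prec x_A .
\]
\end{lemma}
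\begin{proof}
Let $\bar p=p(t-L\log^{C_0}n-3\tau)$. Let $f$ be either $n\bar p$ on minor words and $0$ at $A$, or the constant $1$ on all words. Let $\zeta_v$ be the sum of $f$ over the words heard by $v$ since $\sigma_v$, minus its compensator. Then $\zeta_v\prec k_v^{1/2}$.

Repeat the cohort argument with cohorts $a_v(t)\in(a,a+1]$, followed from time $t-a$, and with $\alpha_1=0$. Each cohort has $\tO(L)$ members, so its initial value and its martingale part are $\tO(L)$. By \eqref{eq:phi}, the total drift error over all cohorts at a given time is
\[
\prec\sum_v\big(k_v^{1/2}(|\phi_v|+\rho_v^A+1/n)+\rho_v\big)\prec Lx_A .
\]
Sum with weights $1/(a+1)$. Passing between ages and sizes, and adding first slots and idle events, costs $\tO(n\kappa)=\tO(L)$. So $\sum_vg(k_v)\zeta_v/k_v\prec Lx_A$.

The choice $f=1$ shows that $n^{-1}\sum_vg(k_v)a_v/k_v=\pi_t(g)+\tO(x_A/L)$. The other choice shows that $y(r)=n\ip{\bar p}{p(r)}$ satisfies $y(r)-\Q_ry\prec x_A/L$. By Lemma \ref{lem:avg}, $y$ equals a constant $y_0$ on $[t-2\tau,t]$ up to $\tO(x_A/L)$. Hence $n\ip{\bar p}{P_r(g)}=\pi_r(g)y_0+\tO(x_A/L)$ for $r\in[t-\tau,t]$. By Lemma \ref{lem:L2}, $\|P_r(g)-\pi_r(g)\bar p\|\prec n^{-3/4}$. Expanding around $\bar p$, for $g,g'\in\G$,
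\[
\ip{P_r(g)}{P_r(g')}=\pi_r(g)\pi_r(g')\big(2y_0/n-\|\bar p\|^2\big)+\tO(x_An^{-3/2}).
\]
Take $g=g'=1$ for the first claim. For the second, use $\sum_v\rho_v^A\prec x_A$ and
\[
\sum_vg(k_v)\rho_v^\circ=n\ip{P_t(kg)}{P_t(1)}+n\ip{P_t(g)}{P_t(k)}+O(1).\qedhere
\]
\end{proof}

For $q$ of order $1/n$, consider the chain that jumps $k\to k+1$ at rate $1$ and $k\to1$ at rate $\bar\rho(k)=q(k+k_*)$. Its stationary law is $\pi^q(k)\propto\prod_{i\le k}(1+\bar\rho(i))^{-1}$. We choose the unique $k_*=k_*(q)$ with $\pi^q(k)=k_*$, where, as for $\pi_t$, the left side denotes the mean size. A Riemann sum shows that $k_*q^{1/2}\to m$. The \emph{reproductive value} of a slot in a vocabulary of size $k$ is
\[
h(k)=h^q(k)=\sum_{j\ge k}\frac1j\prod_{i=k}^j(1+\bar\rho(i))^{-1},\qquad\text{which solves}\qquad \nabla h=\bar\rho h-1/k .
\]
We have $\bar\rho h\le1/k$, $|\nabla h|\le1/k$ and $h(k)\le C\log(2+L/k)$. Stationarity, applied to $kh$ and to $k^2h$, gives
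\begin{equation}\label{eq:h}
\pi^q(h(\cdot+1))=1+\tO(1/L),\qquad \pi^q(kh)=k_*/2+O(1).
\end{equation}
Finally, $h(1)=\E\sum_{j<J}1/j$, where $J$ is the size at the first reset, and $\P(q^{1/2}J>x)\to e^{-x^2/2-mx}$. Therefore
\begin{equation}\label{eq:h1}
h(1)=\tfrac12\log(1/q)+c_1+o(1).
\end{equation}

\begin{lemma}\label{lem:eq}
Let $t$ be slow, $x_A\prec\ep L$ and $q-q_t\prec x_An^{-3/2}$. For each fixed $g\in\G$, $\pi_t(g)-\pi^q(g)\prec x_A/L$.
\end{lemma}
\begin{proof}
Let $\mathcal Ag(k)=\nabla g(k)+qk(2g(1)-g(k))$. By Lemma \ref{lem:fine}, for $g\in\G$ and $t-r\prec L$,
\[
\mu(\pi_r(g))=\pi_r(\mathcal Ag)-q\bar k\,\pi_r(g)+\tO(x_A/n).
\]
So the nonlinearity is a scalar factor. The definition of $\pi^q$ says that $\pi^q\mathcal A=qk_*\pi^q$. Let $\varsigma$ be the killing time of a chain that grows at rate $1$ and is killed at rate $qk$, and put $\varphi(k)=2\E_ke^{-qk_*\varsigma}$. Then $\mathcal A\varphi=qk_*\varphi+2qk(\varphi(1)-1)$. Applying $\pi^q$ gives $\varphi(1)=1$. So $\varphi$ is an eigenfunction with values in $[1,2]$.

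Conjugating $e^{r(\mathcal A-qk_*)}$ by $\varphi$ gives a Markov chain that grows at a rate in $[1,2]$ and jumps to $1$ at a rate in $[qk,2qk]$. From any state it jumps to $1$ by time $L$ with probability at least $c$. Its next such jump then has density at least $c/L$ on $[2L,3L]$, and with probability at least $c$ it is the last one before $3L$. By Doeblin's criterion, $g_r=e^{(t-r)(\mathcal A-qk_*)}g$ is bounded, and is $O(e^{-c(t-r)/L})$ when $\pi^q(g)=0$. Coupling the killing times from $k$ and $k+1$ shows that $\nabla g_r\prec1/k$ for $k\le2\tau$. The same holds for $\varphi$.

Let $t'=t-L\log^3n$ and $\Lambda_r=\exp\int_{t'}^rq(\bar k-k_*)$. While $\Lambda\in[1/3,3]$, the process $\Lambda_r\pi_r(g_r)$ has drift $\tO(x_A/n)$ and quadratic variation $\tO(1/n)$. So it changes by $\tO(x_A/L)$. Taking $g=\varphi$ shows that $\Lambda$ stays in $[1/3,3]$. Taking $g$ with $\pi^q(g)=0$ proves the lemma.
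\end{proof}

\subsection{Selection}
Let $t_j=L/\ep+j\tau$. Let $q_j$ be $q_{t_{j-1}}$ rounded to a multiple of $n^{-3}$, and put $h_j=h^{q_j}$ and $\alpha_j=4(h_j(1)-1)$. The total reproductive value of $w$, suitably normalized, is
\[
X_w^j=\frac1{\pi_{t_j}(kh_j)}\sum_{v\in\C_w}h_j(k_v)\qquad\text{at time }t_j .
\]
By Lemma \ref{lem:word}(c), $X_w^j=R_w^o(t_j)+\tO(x_w\epsilon_w)$. Call $j$ \emph{good} if
\[
t_j<T,\qquad \max_{u\ne A}X_u^j\le\log^3n,\qquad nq_{t_j}\in[b/2,2b],\qquad \max_{i\le j}X_A^i\le\min(\ep L,8X_A^j).
\]

\begin{proposition}\label{prop:step}
Let $j-1$ be good, and put $\hx_w=1+X_w^{j-1}$. Wop $T>t_{j+1}$, and for all $w$,
\[
X_w^{j+1}=X_w^j\Big(1+\frac{\tau\alpha_j}n(X_w^{j-1}-nq_j)\Big)+M_w^j+N_w^j+E_w^j ,
\]
where:
\begin{itemize}[noitemsep]
\item $M_w^j$ is the increment over $[t_j,t_{j+1}]$ of a martingale with jumps $\prec1/L$ and predictable variation at most $C\lambda\hx_w\tau/n$;
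\item $N_w^j\prec\ep\hx_w$ is $\F_{t_{j+1}}$-measurable, and given $\F_{t_{j-1}}$ it has mean $0$ and variance at most $\ep^{1/2}\hx_w^3/L$;
\item $|E_w^j|\le(\tau\hx_w/n)(C\lambda^3\ell+\ep^{1/2}\hx_A)$.
\end{itemize}
\end{proposition}

We first record what the previous lemmas give on $[t_{j-1},t_{j+1}]$, with $q=q_j$ and $h=h_j$. By Lemmas \ref{lem:word} and \ref{lem:close}, $x_w\prec\hx_w\prec\ep L$ for all $w$, and $T>t_{j+1}$. By Lemmas \ref{lem:F}, \ref{lem:word} and \ref{lem:eq}, wop
\begin{equation}\label{eq:reg}
R_u\le C\lambda\hx_u,\qquad S_u\le CL\hx_u,\qquad \sum_{u\in W(v)}\hx_u\le Ck_v+\ep^{1/2}L,\qquad \sum_up_u\hx_u\le C .
\end{equation}
Fix $w$, and let
\[
\psi_v=\rho_v-\bar\rho(k_v)-\1(v\in\C_w)(p_w+s_w/k_v).
\]
From \eqref{eq:phi} and Lemmas \ref{lem:fine} and \ref{lem:eq}, for all $g\in\G$,
\begin{equation}\label{eq:psi}
\sum_v|\psi_v|\prec n^{1/4}+\hx_A,\qquad \sum_vk_v^{1/2}|\psi_v|\prec L\hx_A,\qquad \sum_vg(k_v)\psi_v\prec\hx_A .
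\end{equation}
For minor $u$, Lemma \ref{lem:word} gives $R_u=X_u^{j-1}+R_u^y+\tO(\ep)$ and $S_u=k_*X_u^{j-1}+\tO(\ep L)$. Also $\ip{X^{j-1}}{\1_{W(v)}}=nqk_v+\tO(k_v^{1/2}+\ep k_v)$ by Lemma \ref{lem:F}. Hence, for every agent,
\begin{equation}\label{eq:psisup}
\int|\psi_v|\,dt\prec\ep\quad\text{between consecutive resets.}
\end{equation}

These bounds alone do not control the correlation between $\psi_v$ and the event $v\in\C_w$. For that we resample one utterance. Number the events in $(t_{j-1},t_{j+1}]$, with times $r_i$. Put $I_i=\1(w\text{ is heard at }r_i)-p_w(r_i-)$. If event $i$ adds a slot to the listener $v$, let $\gamma_i$ be the integral of $h(k_v)\psi_v$ over the part of $[t_j,t_{j+1}]$ during which that slot exists. Otherwise let $\gamma_i=0$. By \eqref{eq:psisup}, $\gamma_i\prec\ep$.

\begin{lemma}\label{lem:resample}
Let $\Xi=\sum_iI_i\gamma_i$. Then $\Xi\prec\ep\hx_wL$, and wop
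\[
|\E[\Xi\mid\F_{t_{j-1}}]|\le C\lambda^3\ell^2\hx_w+n^{o(1)}\ep\hx_w^2,\qquad \E[\Xi^2\mid\F_{t_{j-1}}]\le n^{o(1)}\ep\hx_w^3L .
\]
\end{lemma}
\begin{proof}
The first bound holds because $\sum|I_i|\prec\hx_wL$. Now condition on the past of an event $i$. Make two copies of the process, with the same uniformly chosen listener $v$. In the first copy $v$ hears $w$, and in the second it hears a word $w'$ drawn from $p$. For any functional $\Phi$, with values $\Phi,\Phi'$ in the two copies,
\begin{equation}\label{eq:ibp}
\E[I_i\Phi\mid\F_{r_i-}]=p_w\,\E[\Phi-\Phi'] .
\end{equation}
Once weighted by $p_w$ and summed over $i$, the law of each copy is dominated by that of the original process. So we may stop both copies as soon as one of the wop bounds above fails. By \eqref{eq:reg}, with probability $1-O(\hx_w/L)$ event $i$ adds a slot in both copies. Assume that it does, and run the copies with the same clocks and the same uniform variables for choosing slots.

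\emph{Step 1: spread of the discrepancy.} We mark agents as \emph{bad} and slots as \emph{flagged}. Other agents are \emph{good}. A good agent has the same size in both copies, and the same words in its unflagged slots. Initially only the new slot is flagged. An utterance is \emph{discrepant} if it comes from a flagged slot or a bad speaker. If its two words are $u,u'$, it has \emph{weight} $\hx_u+\hx_{u'}$. The marks are updated as follows, idle events being ignored.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If a discrepant utterance causes an agreement in either copy, both participants become bad. Otherwise a good listener gains a flagged slot of the same weight.
\item If a non-discrepant word reaches a good listener who has it in a flagged slot of either copy, both participants become bad.
\item If a non-discrepant word reaches a bad listener and causes an agreement in just one copy, the speaker becomes bad.
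\end{enumerate}
Let $\Delta$ be the total weighted rate of discrepant utterances. For a large constant $D$, put
\[
\omega(k)=1+D\log\big(1+L/(D^2k)\big),\qquad \omega_1(k)=\min(k,L)+\ep^{1/2}L\,\omega(k).
\]
Then $\pi_t(\omega)\le2$ by Lemma \ref{lem:eq}, and $\nabla\omega\le-D/(2k)+D^3/L$. Give a flagged slot in a good agent of size $k$ the potential $\omega(k)$ times its weight. Give a bad agent of sizes $k,k'$ the potential $L\ell^{-1/2}+\omega_1(k)+\omega_1(k')\le3L$. Let $\D$ be the total potential. We bound its drift using \eqref{eq:reg}.

Growth of the sizes contributes at most $-D\Delta/4+C_D\ell^{1/2}\D/L$. Rule (i) contributes at most $C\Delta$, with $C$ independent of $D$: an utterance of weight $x$ causes an agreement with probability at most $Cx/L$, and otherwise creates mean potential at most $2x$. Rule (ii) contributes at most $C\lambda\D/L$.

It remains to consider a bad listener that has size $k$ in one copy and is reset there by a non-discrepant word. This occurs at rate at most $C\lambda(k+\ep^{1/2}L)/n$. It raises $\D$ by at most $L-\min(k,L)+CL\ell^{-1/2}$. Treating $k<L$ and $L\le k\le2\tau$ separately, these events contribute at most $C\lambda\ell^{1/2}\D/L$. So for large $D$,
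\[
\mu(\D)\le C\lambda\ell^{1/2}\D/L-\Delta .
\]
Since $\lambda\ell^{3/2}=o(\log n)$, it follows that up to time $t_{j+1}$,
\begin{equation}\label{eq:disc}
\sup_t\E\D_t+\E\!\int\Delta\,dt\le n^{o(1)}(\hx_w+\hx_{w'}).
\end{equation}

\emph{Step 2: effect on one slot.} Consider the slot created at event $i'\le i$, held by an agent $v'$. Follow $v'$ until it is reset in either copy or hears a discrepant utterance. Summing over all words, $\sum|R_u-R_u'|\le\Delta$ and $\sum|S_u-S_u'|\prec\D$. Hence
\[
|\psi_{v'}-\psi_{v'}'|\le\tO\Big(\frac{\Delta+\D/k_{v'}}n\Big)+\1(v'=v)\frac{C\lambda\hx_{w'}}n\Big(1+\frac L{k_v}\Big).
\]
There is no term $\hx_w$ here, because resets on $w$ were removed from $\psi$. The period ends otherwise than by a simultaneous reset at a rate bounded by the same expression, with $\hx_w+\hx_{w'}$ in place of $\hx_{w'}$. In that case we use $\gamma_{i'},\gamma'_{i'}\prec\ep$. Throughout the period, $1/k_{v'}\prec1/(1+t-r_i)$.

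If $k$ is the size of $v$ at $r_i$, then $\E\int h(k_v)(1+L/k_v)\,dt\le C\tau\log^2(8+\tau/k)$. By concavity and $\kappa\prec1/L$, the average of this over $v$ is at most $C\tau\lambda^2$. Average over $w'$ using \eqref{eq:reg}, apply \eqref{eq:disc}, and restore the exceptional case excluded at the start. We obtain
\[
\E|\gamma_{i'}-\gamma_{i'}'|\le\big(C\lambda^3\ell+n^{o(1)}\ep\hx_w\big)/L .
\]

Finally, $\sum_ip_w(r_i-)$ has mean at most $C\hx_w\tau$. Taking $\Phi=\gamma_i$ in \eqref{eq:ibp} bounds the mean of $\Xi$. Taking $\Phi=I_{i'}\gamma_{i'}\gamma_i$ for $i'<i$ bounds the off-diagonal part of $\E\Xi^2$ by $n^{o(1)}(\hx_wL)^2\ep\hx_w/L$. The diagonal part is $\tO(\ep^2\hx_wL)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $y=X_w^{j-1}/n$, $\chi_v=\1(v\in\C_w)-yk_v$ and $G=\sum_vh(k_v)\chi_v$. Call a quantity \emph{negligible} if it is $O(\lambda^3\ell^2\hx_w)+n^{o(1)}\ep\hx_w\hx_A$. Such a quantity, divided by $k_*/2$, may be put into $E_w^j$.

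We have $X_w^j-ny=G(t_j)/\pi_{t_j}(kh)$. Here $G\prec\ep L\hx_w$ by Lemma \ref{lem:word}, and $\pi_t(kh)=k_*/2+\tO(\hx_A)$ by \eqref{eq:h} and Lemma \ref{lem:eq}. By Lemmas \ref{lem:fine} and \ref{lem:eq}, $q$ and $k_*$ change by a factor $1+\tO(\hx_A/L)$ from $j$ to $j+1$. So $k(h_{j+1}-h_j)$ is a multiple $\tO(\hx_A)$ of a function in $\G$, and changing $h$ alters $G$ negligibly. Thus $(k_*/2)(X_w^{j+1}-X_w^j)$ equals $G(t_{j+1})-G(t_j)$ up to a negligible term.

Put $\rho_v^l=\sum_{u\in W(v)}p_u$. Using $\nabla h=\bar\rho h-1/k$, a direct computation gives
\[
\mu(G)=\big(\pi_t(h(\cdot+1))-1\big)(R_w-ny)+\mathcal R+\mathcal S-\sum_v\chi_vh(k_v)\psi_v ,
\]
where
\begin{align*}
\mathcal R&=-2h(1)p_w+\sum_v\rho_v^l\big(yh(k_v+1)-\chi_v\nabla h(k_v)\big),\\
\mathcal S&=h(1)\Big(2R_ws_w-y\sum_v\rho_v\Big)-\sum_{v\in\C_w}\Big(p_wh(k_v+1)+\chi_vh(k_v)(p_w+s_w/k_v)\Big).
\end{align*}
The first term has a negligible integral by \eqref{eq:h} and Lemmas \ref{lem:word} and \ref{lem:eq}. So does $\mathcal R$, by \eqref{eq:reg}. In $\mathcal S$, the same lemmas and Lemma \ref{lem:fine} allow the substitutions
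\[
p_w\to y,\qquad s_w\to k_*y,\qquad \sum_v\rho_v\to2nqk_*,\qquad \sum_{\C_w}h\to nyk_*/2,\qquad \sum_{\C_w}h/k\to ny ,
\]
and $\chi_v\to1$ on $\C_w$. Up to a negligible term,
\[
\int\mathcal S\,dt=2\tau nyk_*\big((h(1)-1)y-h(1)q\big).
\]
After division by $k_*/2$, this is the main term of the proposition, up to an error allowed in $E_w^j$.

For the last term of $\mu(G)$, write $\chi_v$ as the sum over slots of $\1(\text{the word is }w)-y$. First slots contribute $\tO(\ep\hx_w^2)$ by \eqref{eq:psisup}, since a window contains $\tO(\hx_w^2)$ agreements on $w$ and $\tO(n)$ resets. Any other slot $i$ contributes $I_i+(p_w(r_i-)-y)$. The terms $I_i$ add up to $\Xi$. Its centred part gives $N_w^j$, and its mean is negligible, by Lemma \ref{lem:resample}. Next write $p_w-y=e+R_w^y/n$, where $e\prec\ep\hx_w/n$. By Lemmas \ref{lem:F} and \ref{lem:word}(a), the sum of $p_w(r_i-)-y$ over the slots of $v$ is
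\[
\int_{t-k_v}^te(r)\,dr+\tO\Big(\frac{\ep\hx_wk_v^{1/2}+\hx_w(K+\hx_w)}n\Big).
\]
The function $h(k)\int_{t-k}^te$ is a multiple $\tO(\ep\hx_w/L)$ of a function in $\G$. So all three parts are negligible by \eqref{eq:psi}.

The martingale part of $G$ gives $M_w^j$. Its jumps are $O(\log n)$. Since $|\chi_v|\le1$, its predictable variation grows at rate at most a constant times
\[
\sum_v|\chi_v|/k_v+(R_w+ny^2)\pi_t(h^2)+\sum_v\rho_v|\chi_v|h(k_v)^2+h(1)^2\Big(R_ws_w+y^2\sum_v\rho_v\Big).
\]
Use $\bar\rho h\le1/k$, \eqref{eq:psisup} and Lemma \ref{lem:word}(c) in the third term, and \eqref{eq:reg} and Lemma \ref{lem:eq} in the others. The integral is at most $C\lambda\hx_w\tau$.
\end{proof}

\subsection{Emergence of a leader}
From now on $A$ maximizes $Y_w$.

\begin{proposition}\label{prop:leader}
Let $j_*$ be the first index that is not good, and $t_*=t_{j_*}$. Whp $t_*<T$ and $X_A^{j_*}>\ep L$. Moreover, in probability,
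\[
\frac{\theta n}{2t_*\log n}-\big(\theta Y_A-\log c_0+\beta\big)\to0,\qquad \frac1n\sum_{u\ne A}(X_u^{j_*}-Y_u)^2\to0 .
\]
\end{proposition}
\begin{proof}
Here $o(1)$ is in probability, uniformly in $j$. By Proposition \ref{prop:early} and Lemma \ref{lem:word}, $nq_{t_e}=b+o(1)$. By Lemmas \ref{lem:word} and \ref{lem:close}, whp $0$ and $1$ are good and $X_w^j=Y_w+\tO(\ep^4)$ for $j=0,1$. Put
\[
\Upsilon_w^j=\prod_{1\le i<j}\Big(1+\frac{\tau\alpha_i}n(X_w^{i-1}-nq_i)\Big)^{-1},\qquad \hat X_w^j=\Upsilon_w^jX_w^j .
\]
Note that $\Upsilon_w^{j+1}$ is $\F_{t_{j-1}}$-measurable. Stop at $j_*$, or when $t_j\ge\theta n/\log^2n$, or when $|\hat X_w^j-Y_w|>2\lambda$ for some $w$. Until then $\Upsilon_w\le2$ and $\Upsilon_w\hx_w\le C\log n$. Also $\sum_j\tau\hx_A/n\prec1$, because $\Upsilon_A\ge1/n$.

The increments of $\hat X_w$ are $\Upsilon_w^{j+1}(M_w^j+N_w^j+E_w^j)$. The $E$ terms sum to $O(\lambda^3\ell/\log n)$. The $N$ terms sum to $\tO(\ep^{1/4})$, by Lemma \ref{lem:F} applied separately to even and odd $j$. The $M$ terms form a martingale with predictable variation $O(\lambda/\log n)$. So wop $|\hat X_w^j-Y_w|\le\lambda$ for all $w$, and
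\begin{equation}\label{eq:ms}
\frac1n\sum_w\sup_j(\hat X_w^j-Y_w)^2=o(1).
\end{equation}
By Proposition \ref{prop:early}, whp at most $\log^Cn$ words have $Y_w\ge Y_A-10\lambda$. For all of these, Lemma \ref{lem:F} gives $\hat X_w^j=Y_w+o(1)$. The gap $\Gamma=Y_A-\max_{u\ne A}Y_u$ converges in law to a positive variable. Hence whp $\hat X_u^j\le\hat X_A^j-2\Gamma/3$ for all minor $u$.

By definition,
\begin{equation}\label{eq:ups}
\Upsilon_w^{j+1}=\Upsilon_w^j-\frac{\tau\alpha_j}n\big(\hat X_w^{j-1}-nq_j\Upsilon_w^{j+1}+\tO(\ep)\big),\qquad \alpha_j=2\log n+O(1).
\end{equation}
Since $\Upsilon_A>0$ and $Y_A\sim\theta^{-1}\log n$, we stop before time $\theta n/\log^2n$. Subtracting \eqref{eq:ups} for $u$ and for $A$ gives $\Upsilon_u^j\ge c\Gamma(t_j-t_1)\log n/n$. Also $\Upsilon_u^j\ge1-C(t_j-t_1)\log^2n/n$. Together these give $X_u^j\le C\log^2n/(\Gamma\wedge1)$, which is whp less than $\log^3n$.

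If $Y_u\le\log^{1/3}n$, then \eqref{eq:ups} shows that $X_u^j=\hat X_u^j+o(1)$. The remaining minor words number at most $n\exp(-c\log^{1/3}n)$ whp. So \eqref{eq:ms} also holds for $X_u^j$, summed over minor $u$. This proves the last claim, and shows that $nq_{t_j}=b+o(1)$. Since $\Upsilon_A$ decreases, $\max_{i\le j}X_A^i\le8X_A^j$. Therefore whp we stop because $X_A^j>\ep L$.

At that time $\Upsilon_A\prec1/(\ep L)$. By \eqref{eq:h1}, $\alpha_j=\alpha+o(1)$ with $\alpha=2\log(n/b)+4(c_1-1)$. By \eqref{eq:ups}, $\Upsilon_A^j=1-t_j/t_*+o(1)$. Summing \eqref{eq:ups} now yields
\[
n/t_*=\alpha\big(Y_A-b/2+o(1)\big).
\]
Multiply by $\theta/(2\log n)$ and use $\theta Y_A\sim\log n$.
\end{proof}

\section{Late and final phases}\label{sec:late}
\subsection{Growth of the leader}
\begin{lemma}\label{lem:grow}
Whp $T\le t_*+5\tau/\ep$ and $s_A(T)>20/\log n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:close}, only (R2) can fail in this period, and we work before $T$. By \eqref{eq:phi}, $\mu(\bar k)\le1-q_t\bar k(\bar k-1)+o(1)$. The martingale part of $\bar k$ over the period is $\tO(1/\ep)$. Hence $\bar k\le CL$ throughout.

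Fix $t$, let $q=q_{t-\tau}$, and let $g(a)$ be either $1/L$ or $1/(a+K)$. For $t-\tau\le r\le t$ and $0\le y\le1/L$ put
\[
g_r(a)=g(a+t-r)\exp\Big(-q\int_r^t(a+r'-r+\bar k_{r'})\,dr'\Big),\qquad H_r=\sum_v\big(\1(v\in\C_A)-ya_v\big)g_r(a_v).
\]
The exponential factor compensates for minor resets, up to $\phi_v$. An agent in $\C_A$ is reset on $A$ at rate at least $p_A$, and its term then becomes $g_r(0)$. Therefore
\begin{equation}\label{eq:H}
H_t\ge H_r+\int_r^t\Big[\sum_v\big(p_A\1(v\notin\C_A)-y\big)g_{r'}(a_v)+p_A\sum_{v\in\C_A}\big(g_{r'}(0)-g_{r'}(a_v)\big)\Big]dr'-\tO(\delta L).
\end{equation}
For the error, note that $g_r\prec1/(K+t-r)$, that $\sum|\phi_v|\prec\delta L$, and that the relevant jumps occur at rate $\prec n\delta^2$. The factor involving $\bar k$ is common to all agents and is handled as in Lemma \ref{lem:lin}.

Suppose that $p_A\ge y$ on $[t-\tau,t)$, where $\ep/2\le yL\le1$. We apply \eqref{eq:H} three times.
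\begin{enumerate}[noitemsep]
\item Take $g=1/L$, parameter $0$ in place of $y$, and an interval of length $L$. Since $\bar k\le CL$ and $s_A=o(1)$, we get $s_A\ge cyL$ on $[t-L,t]$.
\item Take $g=1/(a+K)$ and parameter $0$. We get $\sum_{\C_A}g_r(a_v)\le2R_A(t)+\tO(\delta L)$ for every $r$.
\item Take $g=1/(a+K)$, parameter $y$, and $r=t-\tau$. Then $H_r$ is superpolynomially small, and $H_t\le(1+\ep^5)R_A(t)-ny(1-\ep^5)$. The integrand is at least $y\sum_{\C_A}(g_{r'}(0)-2g_{r'}(a_v))$.
\end{enumerate}
Since $\int_{t-L}^tg_r(0)\,dr\ge c\log n$, these estimates show that if $p_A(t)\le2y$, then
\[
p_A(t)\ge y\big(1+yL(c\log n-C\ell)-\tO(\ep^4)\big).
\]
As $\ell=o(\log n)$, in all cases $p_A(t)\ge y(1+yL)$.

By Lemma \ref{lem:word}, the hypothesis holds at $t_*$ with $yL=\ep/2$. By what we have just shown it persists, and after a further time $\tau$ it holds with $y(1+yL)$ in place of $y$. Each such step lowers $1/(yL)$ by at least $1/2$. So $yL\ge1/2$ after at most $4/\ep$ steps. Then $s_A\ge c$ by item 1, contradicting (R2).
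\end{proof}

\subsection{Collapse}
\begin{lemma}\label{lem:final}
Let $T_1$ be the first time after $T$ at which $s_A\ge1/2$. Whp the final word is $A$, $T_1\le T+n^{1/4}$, and $T_1\le T_c\le T_1+C\log n$. Moreover, whp there are $o(n)$ minor agreements in $[T,T_1]$.
\end{lemma}
\begin{proof}
Let $s^*=\max_{u\ne A}s_u$. Let $T_2$ be the first time after $T$ at which $\int_T^tp_A=\frac1{100}\log n$, or $t=T+n^{1/4}$, or $s^*>n^{-0.45}$. We first work on $[T,T_2]$, where $k_v\le3\tau$.

\emph{Minor words stay small.} Apply \eqref{eq:kappa} to agents outside $\C_A$, with $H=n^{1/3}$. It gives $\kappa\le p_A+O(n^{-1/3})$. Let $\hat R_u$ be $\log^{11}n$ plus the sum of the upward jumps of $R_u$ since $T$. Then $R_u\le\hat R_u$ and $\mu(\log\hat R_u)\le\kappa+2s_u$. By Lemma \ref{lem:F}, wop $R_u\le n^{0.03}$, and hence $S_u\prec L$. So the third condition does not cause $T_2$. Also $\rho_v^\circ\le n^{-0.4}$, and there are at most $n^{0.8}$ minor agreements. In particular $s_A\ge19/\log n$ throughout, and $s_A\ge0.49$ after $T_1$.

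\emph{The rate of $A$ explodes.} For $1\le H\le n^{1/5}$, let $g(k)=\log(1+H/k)$ and $G=\sum_{\C_A}g(k_v)$. Then $G\le HR_A$ and $|\nabla g|\le1/k$. Counting only growth, minor resets, and resets of listeners on $A$,
\[
\mu(G)\ge R_A\big(s_Ag(1)-1-G/n-o(1)\big)-n^{-0.4}G .
\]
Suppose $s_Ag(1)\ge3.5$ from some time on. At that time $G\ge n^{0.4}$. The jumps of $G$ are $O(\log n)$, and its variation grows at rate $\tO(R_A)$. So while $n^{0.3}\le G\le n$, we have $\mu(\log G)\ge R_A/(2G)\ge1/(2H)$, and the variation of $\log G$ is at most $n^{-0.2}$ times its drift. By Lemma \ref{lem:F}, wop $G$ reaches $n/2$ within time $4H\log n$ and then stays above $n/4$. From then on $p_A\ge1/(4H)$.

Taking $H=n^{1/5}$ from time $T$ shows that the first condition causes $T_2$. Taking $H=e^8$ from time $T_1$ shows that $T_2\le T_1+C\log n$.

\emph{Consensus.} Let $U=(1-p_A)+2(1-s_A)$. Minor agreements occur at rate at most $n(1-p_A)s^*$, and each raises $U$ by at most $6/n$. Apart from them, $\mu(s_A)=p_A(1-s_A)$, and
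\[
\mu(p_A)\ge\frac1n\sum_{v\in\C_A}\Big(p_A\Big(1-\frac1{k_v}\Big)-\frac{1-p_A}{2k_v}\Big)=p_A\Big(\frac{1-p_A}2-(1-s_A)\Big).
\]
Therefore
\[
\mu(U)\le-p_AU/2+6(1-p_A)s^* .
\]
The martingale part on $[T,T_2]$ is $\tO(n^{-3/8})$. The one-sided form of Lemma \ref{lem:lin} gives $U(T_2)\le4n^{-1/200}$. In particular $T_1\le T_2$.

At any time $s^*\le2(1-p_A)$, because an agent knowing a minor word utters minor words at rate at least $1/2$. So $\mu(U)\le-U/3$ while $U\le1/100$. After $T_2$, the process $Ue^{t/3}$ is thus a supermartingale until $U$ exceeds $1/100$, and this happens with probability $o(1)$. Finally $U\ge1/(2n)$ unless there is consensus on $A$. So whp consensus occurs by time $T_2+6\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
By Lemmas \ref{lem:grow} and \ref{lem:final}, whp $A$ wins and $0\le T_c-t_*\le n^{0.6}$. By Proposition \ref{prop:early}(b), $\theta Y_A-\log(c_0n)$ converges to the Gumbel law. Now apply Proposition \ref{prop:leader}.
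\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Whp, $n/2+o(n)$ words are ever invented \cite{foxall}. (Each agent invents with probability $1/2$, and the total has variance $O(n)$.) This gives the upper bound.

By Propositions \ref{prop:early}(c) and \ref{prop:leader} and Lemma \ref{lem:word}(b), whp at least $n/2-o(n)$ minor words have $R_u(T)\ge\ep$. Let $B$ be the set of agents that do not know $A$ at $T_1$ and have no minor reset in $[T,T_1]$. Whp $|B|\ge n/3$. These agents are not reset at all in $[T,T_1]$, so they keep all the words they knew at $T$. Apply Lemma \ref{lem:L2}(b) at time $T$ with $g_v=\1(v\in B)$. It shows that $\sum R_u(T)^2\prec\delta^2n$, where the sum is over minor words unknown in $B$. Hence $|V_{T_1}|\ge n/2-o(n)$. Only $o(n)$ words are invented after time $a_n$, and a lost word never returns. Since $T_1\ge T_c-C\log n$, the first statement follows.

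For the second, let $T_3$ be the first time after $T$ at which $|V_t|\le n^{9/10}$. Whp sizes stay below $3\tau$ until consensus. So $|V_{T_3}|\ge n^{9/10}-6\tau$, and at least $n^{1/3}$ agents then know a minor word. Each of them must take part in another event before consensus on $A$. A given agent takes part in no event during a time $\frac1{10}\log n$ with probability $(1+o(1))n^{-1/5}$. By the second moment method, whp this happens to one of them. So $T_c\ge T_3+\frac1{10}\log n$.
\end{proof}

\section*{Appendix}
We prove Proposition \ref{prop:tail} and Lemma \ref{lem:bp}.

\medskip\noindent\textbf{Existence of the limit.} At time $r$, the size of a particle other than the initial one is distributed as $N_r+1$ plus a variable in $\{0,1\}$. Also $\E(1+N_r)^{-1}\le\min(1,1/r)$. Hence $\E Z_r\le C(1+r)^2$. By a union bound, with probability $1-O(e^{-ct^{1/3}})$ all sizes at all times $r\ge t$ lie in $r\pm r^{2/3}$. This holds whether we start from the root or from a newborn at time $t$.

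Once positive, $Z$ is a rate one Yule process run with the clock $\int\overline{k^{-1}}\,dr$, where the bar is the average over particles. On the event above, this clock advances by $\log(r/t)+O(t^{-1/3})$ over $[t,r]$. A Yule process started from $j$ particles and divided by $e^t$ converges to a sum of $j$ standard exponentials. Three consequences follow.
\begin{itemize}[noitemsep]
\item $X$ exists, and is positive unless the root is removed.
\item Wop $|Z_{t_e}/t_e-X|\le n^{-1/500}(1+X)$.
\item The limit for a newborn at a large time $t$ has mean at least $(1-Ct^{-1/3})/t$.
\end{itemize}
The last point gives $\bar f(t,z)-1\ge z(1-Ct^{-1/3})/t$. By Jensen's inequality, this yields both lower bounds on $\log F_j$ in Lemma \ref{lem:bp}. The bound $F_1\le f_k$ holds because the limit for a particle is at least the sum of the limits for its children.

\medskip\noindent\textbf{Large times.} Let $\gamma\ge0$ and $a=\int\gamma(r)r^{-1}dr\le1/16$. Since $\P(N_r\le r/2)\le e^{-r/8}$, Jensen's inequality gives
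\begin{equation}\label{eq:J}
\E\exp\Big(\int\frac{\gamma(r)\,dr}{1+N_r}\Big)\le\sup_r\E\exp\Big(\frac{ar}{1+N_r}\Big)\le1+a+Ca^2 .
\end{equation}
In particular $\int_0^\infty((1+r)(1+N_r))^{-1}dr$ has all exponential moments. Fix $z>0$, let $\gamma(r)=zr^{-1}(1+r^{-1/4})$, and put
\[
\tilde f_k(t)=\E\exp\Big(\int_t^\infty\frac{\gamma(r)\,dr}{k+N_{r-t}}\Big).
\]
These functions are bounded for $t\ge1$. By \eqref{eq:J}, for large $t$,
\[
\sum_k\nu_t(k)\tilde f_{k+1}(t)\le1+\frac zt\Big(1+\frac45t^{-1/4}\Big)+O(t^{-2})\le1+\gamma(t).
\]
So the product of $\tilde f$ over particles is a supermartingale. Since $\log\tilde f_k(t)\ge(z+o(1))/t$ when $k\sim t$, Fatou's lemma gives $f_k(t,z)\le\tilde f_k(t)$. Hence $f_k$ is bounded and $\bar f-1\le C/t$ for large $t$.

\medskip\noindent\textbf{Blow-up.} For $z\ge0$ we have $f_1\ge f_2\ge\dots\ge1$. If $f_1(t,z)$ is finite, then $f_1(\cdot,z)$ is locally bounded at later times, and the branching property gives
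\begin{equation}\label{eq:ode}
-\partial_tf_k=f_{k+1}-f_k+f_k(\bar f-1)/k,\qquad k\ge1 .
\end{equation}
This equation is locally Lipschitz in $\ell^\infty$. Any bounded positive backward solution with the correct value at a large time bounds $f$ from above, because its product over particles is a supermartingale. By continuous dependence, finiteness of $f_1(t,z)$ is an open condition in $z$. Let $\theta=\sup\{z:f_1(0,z)<\infty\}$. Then $\theta>0$, and $f_1(0,\theta)=\infty$ if $\theta$ is finite.

Write $\bar f=e^{-2t}f_1+f^+$, where $f^+=\sum_{k\ge1}\nu_t(k)f_{k+1}$. Then
\begin{equation}\label{eq:ric}
-\partial_tf_1=e^{-2t}f_1^2+(f^+-2)f_1+f_2 .
\end{equation}
So $\partial_t(e^{2t}/f_1)\ge1$, and for $0\le z<\theta$ and $t\le1$,
\begin{equation}\label{eq:blow}
e^{-2t}f_1(t,z)\le\frac1{t+1/f_1(0,z)},\qquad f^+\le(1-e^{-2t})f_1\le C .
\end{equation}
In particular $f_1(1,z)\le e^2$, so $\theta<\infty$. Also $\bar f(t,\theta)\le1/t+C$. For $t\le1$, \eqref{eq:ode} has the Feynman--Kac form
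\begin{equation}\label{eq:FK}
f_k(t,z)=\E\Big[\exp\Big(\int_t^1\frac{\bar f(r,z)-1}{k+N_{r-t}}\,dr\Big)f_{k+N_{1-t}}(1,z)\Big].
\end{equation}
It gives $f_k(t,\theta)\le Ct^{-1/2}$ for $k\ge2$. For small $\eta>0$, let $\Gamma(t)=\sup_kf_k(t,\theta+\eta)/f_k(t,\theta)$. By \eqref{eq:FK},
\[
\log\Gamma(t)\le\log\Gamma(1)+\int_t^1\bar f(r,\theta)(\Gamma(r)-1)\,dr .
\]
Comparison with the corresponding equation gives $1-1/\Gamma(t)\le C\eta/t$. Thus $f_k(t,\theta+ct)\le2f_k(t,\theta)$. Cauchy's estimates now give
\begin{equation}\label{eq:cauchy}
|\partial_z^jf_k(t,z)|\le Ct^{-1/2-j}\qquad(k\ge2,\ j\le2,\ \operatorname{Re}z\le\theta,\ t\le1).
\end{equation}

\medskip\noindent\textbf{The pole.} For $\operatorname{Re}z\le\theta$, linearize \eqref{eq:ric} by writing $f_1=\cP_z/\cQ_z$, where
\[
\cQ_z'=e^{-2t}\cP_z,\qquad \cP_z'=(2-f^+)\cP_z-f_2\cQ_z,\qquad \cQ_z(1)=1,\qquad \cP_z(1)=f_1(1,z).
\]
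By \eqref{eq:cauchy} the coefficients are integrable in $t$. So $\cP_z,\cQ_z$ extend continuously to $t=0$, do not vanish together, and are $\frac12$-H\"older in $z$. As $f_1(0,\theta)=\infty$, we have $\cQ_\theta(0)=0$ and $\cQ_\theta(t)\sim\cP_\theta(0)t$. Hence $f_1(t,\theta)\sim1/t$.

Let $z=\theta+iy$ with $y\ne0$. The limit variable for a particle of size $1$ at time $1$ is positive, and is arbitrarily small with positive probability. So it is nonlattice, and $|f_1(1,z)|<f_1(1,\theta)$. Isolating the event $N_{1-t}=0$ in \eqref{eq:FK} gives
\[
f_1(t,\theta)-|f_1(t,z)|\ge c/\cQ_\theta(t)\ge c/t .
\]
If $\cQ_z(0)$ were zero we would have $f_1(t,z)\sim1/t$. Hence $\cQ_z(0)\ne0$.

For $z$ near $\theta$, let $\mathcal W=\cQ_z\cP_\theta-\cP_z\cQ_\theta$. Then $\mathcal W(1)=f_1(1,\theta)-f_1(1,z)$, $\mathcal W(0)=\cQ_z(0)\cP_\theta(0)$, and
\[
\mathcal W'=(2-f^+(\theta))\mathcal W+\big[(f^+(z)-f^+(\theta))\cP_z+(f_2(z)-f_2(\theta))\cQ_z\big]\cQ_\theta .
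\]
Use \eqref{eq:cauchy} and $\cQ_\theta(t)\le Ct$. The last term equals $z-\theta$ times a positive integrable function, up to an error of $L^1$ norm $O(|z-\theta|^{3/2})$. So $\cQ_z(0)=c(\theta-z)+O(|z-\theta|^{3/2})$ with $c>0$. Therefore, for some $c_2>0$,
\begin{equation}\label{eq:pole}
f_1(0,z)=c_2/(\theta-z)+O(|z-\theta|^{-1/2}).
\end{equation}
Conditioning on the first jump of the root and using \eqref{eq:ode},
\[
\E e^{zX}=\frac12+\int_0^\infty e^{-2t}f_1\bar f\,dt=\frac12+f_1(0,z)-\int_0^\infty e^{-2t}f_2\,dt .
\]
The last integral is bounded and continuous on $\operatorname{Re}z\le\theta$.

We use the Wiener--Ikehara theorem in the following form \cite[Theorem III.4.2]{korevaar}. Let $S$ be nondecreasing and vanish on the negative axis, and let $\int e^{-\zeta x}dS(x)$ converge for $\operatorname{Re}\zeta>1$. Suppose its difference from $c_2/(\zeta-1)$ converges in $L^1$ on bounded vertical intervals as $\operatorname{Re}\zeta\downarrow1$. Then $S(x)\sim c_2e^x$. We have verified the hypotheses for $dS=e^{(\theta+1)x}\P(X\in dx)$. Integration by parts gives $\P(X>x)\sim(c_2/\theta)e^{-\theta x}$, which proves Proposition \ref{prop:tail}.

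Finally, \eqref{eq:blow} and \eqref{eq:pole} give $\bar f(t,z_n)\le(t+c/\log n)^{-1}+C$ for $t\le1$. For $t\ge1$ we have $\bar f-1\le C/t$. With the exponential moments obtained from \eqref{eq:J}, this gives $F_j\le\log^Cn$. The same bounds give $f_0(t,z_n)=\frac12+\int_t^\infty e^{-2(r-t)}f_1\bar f\,dr\le\log^Cn$. This completes the proof of Lemma \ref{lem:bp}.\qed

\begin{thebibliography}{9}
\bibitem{sharp} A. Baronchelli, M. Felici, V. Loreto, E. Caglioti and L. Steels. Sharp transition towards shared vocabularies in multi-agent systems. \emph{J. Stat. Mech.} (2006), P06014.
\bibitem{depth} A. Baronchelli, V. Loreto and L. Steels. In-depth analysis of the Naming Game dynamics: the homogeneous mixing case. \emph{Int. J. Mod. Phys. C} 19 (2008), 785--812.
\bibitem{foxall} E. Foxall. The naming game on the complete graph. \emph{Electron. J. Probab.} 23 (2018), 1--42. arXiv:1703.02088.
\bibitem{korevaar} J. Korevaar. \emph{Tauberian Theory: A Century of Developments}. Springer, 2004.
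\bibitem{steels} L. Steels. A self-organizing spatial vocabulary. \emph{Artificial Life} 2 (1995), 319--332.
\bibitem{tropp} J. A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16 (2011), 262--270.
\end{thebibliography}
\end{document}
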